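\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cV}{{\cal V}}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{{\rm Aut}_0}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\capa}{{\rm Cap}}

\begin{document}

\begin{center}
{\Large\bf Plurisubharmonic weights with zero Lelong number are universal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

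\begin{abstract}
Let a plurisubharmonic weight have unit residual Monge--Amp\`ere mass. We prove that the Green functions of its pullbacks by holomorphic changes of coordinates are dense among all fundamental solutions of the Monge--Amp\`ere operator with an isolated pole if and only if its Lelong number is zero. We also construct a flat weight with zero Lelong number.
\end{abstract}

\section{Introduction}

Let $\cI$ be an ideal of finite positive codimension in the ring of analytic germs at $0\in\C^n$, $n\ge2$. Its order and its Samuel multiplicity satisfy $({\rm ord}\,\cI)^n\le e(\cI)$. Neither side depends on the coordinates. Nevertheless, the gap between them can disappear in a limit of coordinate changes.

\begin{example}\label{ex:1}
The ideal $(z_1,z_2^4)$ has order $1$ and multiplicity $4$. For $\eps\ne0$, an automorphism takes it to $(\eps z_1+z_2^2,z_1^2)$. As $\eps\to0$, these ideals tend to $(z_1^2,z_2^2)$, which has order $2$ and the same multiplicity.
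\end{example}

For a plurisubharmonic weight $\vph$, the two numbers become the Lelong number $\nu_\vph$ and the residual mass $\tau_\vph=(dd^c\vph)^n(\{0\})$. Limits of singularities can be taken by means of their Green functions $G_{\vph,\Omega}$ in a bounded hyperconvex domain $\Omega\ni0$. When $\tau_\vph=1$, the Green function belongs to the set $\cG(\Omega)$ of all solutions to the problem
\begin{equation}\label{eq:dir}
g\in PSH(\Omega)\cap L^\infty_{loc}(\Omega\setminus\{0\}),\qquad (dd^cg)^n=\delta_0,\qquad g|_{\partial\Omega}=0 .
\end{equation}
So we ask: {\sl which singularities can be obtained from a given one as limits under changes of coordinates?}

\medskip
The question is of most interest for the singularities that algebra does not detect. Rashkovskii \cite{R2} studied the pointwise bounds on a function $u$ that follow from the value of its generalized Lelong number $\nu(u,\vph)$. For asymptotically analytic weights, they are governed by the valuative theory of Boucksom, Favre and Jonsson \cite{BFJ}, and no other maximal weights were known at that time. Later, Chi Li \cite{Li} found weights whose mass is not determined by valuations. Recently, Long Li and Mingchen Xia \cite{LX} disproved the Guedj--Rashkovskii zero mass conjecture by constructing a weight with $\nu_\vph=0$ and $\tau_\vph=1$. All the multiplier ideals of such a weight are trivial. Pham \cite{Ph} has since shown that every singularity in the Cegrell class splits orthogonally into a part with zero Lelong number and a limit of logarithmically bounded singularities.

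We answer the question for {\it all} weights with zero Lelong number. Our main result (Theorem~\ref{th:main}) is the following.

\medskip
{\sl Let $\tau_\vph=1$. The functions $G_{\vph\circ F,\Omega}$, where $F$ runs over the automorphisms of $\C^n$ fixing $0$, are $L^1_{loc}$-dense in $\cG(\Omega)$ if and only if $\nu_\vph=0$.}
\medskip

In particular, for each weight violating the zero mass conjecture there are $F_j$ such that, in the unit ball,
$$G_{\vph\circ F_j}\longrightarrow\tau_\vph^{1/n}\log|z|.$$
Thus the whole mass turns into a Lelong number, as in Example~\ref{ex:1}. Any two such weights of equal mass approximate each other, so no semicontinuous biholomorphic invariant can distinguish them. The theorem is uniform as $\nu_\vph\to0$, and so it has content for ideals as well. It gives an asymptotically sharp inequality of Nagata type for arbitrary ideals with small ratio $({\rm ord}\,\cI)^n/e(\cI)$ (Corollary~\ref{cor:nag}). For very general points and monomial valuations, exact results are now available \cite{O}, \cite{T}.

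\medskip
The proof has two independent parts, which meet at Kiselman's directional weights $\max_ia_i\log|z_i|$. First we degenerate $\vph$ to a very eccentric directional weight, by shortening the axes one at a time. This is an analytic relative of Ro\'e's successive specializations \cite{Ro}. The counting of constants is replaced by Demailly's concentration of mass \cite{D2}, in the form of a subextension theorem from \cite{CKZ}.

Then we show that {\sl every solution to (\ref{eq:dir}) is a limit of Green functions with a single pole at $0$, of unit mass, which is directional in suitable coordinates} (Theorem~\ref{th:appr}). Demailly's approximation does not give this, because it can lose mass \cite{Li}, while the approximations of Nivoche \cite{N} and Poletsky \cite{P2} use many poles. We bring the mass to the origin along analytic discs that approximate a Jensen measure. The result can be viewed as a local counterpart of Witt Nystr\"om's filling of a polarized manifold by an ellipsoid \cite{WN}.

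Finally, we turn to {\it flat} weights, the maximal weights for which $u\le\tau_\vph^{-1}\nu(u,\vph)\vph+O(1)$ for all $u$. Question~3 of \cite{R2} asks whether they are tame, or asymptotically analytic, or at least of finite {\L}ojasiewicz exponent. We construct a flat weight with zero Lelong number, so all three answers are negative. By the main theorem, such weights are even dense in $\cG(\Omega)$.

\medskip
Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:conf} we introduce a relation between weights, defined by capacities. The two parts of the proof occupy Sections~\ref{sec:red} and \ref{sec:appr}, and they are combined in Section~\ref{sec:main}. Flat weights are treated in Section~\ref{sec:flat}, and some questions are listed at the end.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge2$ and $dd^c=\frac i\pi\partial\bar\partial$. A {\it domain} is a bounded hyperconvex domain containing $0$, $B_r=\{|z|<r\}$, and $\Aut$ is the group of holomorphic automorphisms of $\C^n$ fixing $0$. Unless stated otherwise, plurisubharmonic functions converge in $L^1_{loc}$, and relations with $O(1)$ hold near $0$.

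\subsection{Weights and Green functions}

As in \cite{R2}, a {\it weight} is a plurisubharmonic germ $\vph$ at $0$ with $e^\vph$ continuous and $\vph^{-1}(-\infty)=\{0\}$. We consider only weights with $\tau_\vph>0$. A weight is {\it maximal} if $(dd^c\vph)^n=0$ outside $0$. The generalized Lelong number \cite{D1} is $\nu(u,\vph)=dd^cu\wedge(dd^c\vph)^{n-1}(\{0\})$.

The {\it Green function} $G_{\vph,\Omega}$ is the regularized upper envelope of all $u\in PSH^-(\Omega)$ with $u\le\vph+O(1)$. It is locally bounded outside $0$, vanishes on $\partial\Omega$, has Lelong number $\nu_\vph$, and satisfies $(dd^cG_{\vph,\Omega})^n=\tau_\vph\delta_0$. If $\vph$ is maximal, then $G_{\vph,\Omega}$ is continuous and equals $\vph+O(1)$. Apart from the continuity, this holds for discontinuous maximal singularities too. See \cite{R1}, \cite{R3}.

The Green functions of two domains differ by $O(1)$. We write $u\preceq\vph$ if $u\le G_{\vph,\Omega}+O(1)$. By maximality, for $u\in PSH^-(\Omega)$ this implies $u\le G_{\vph,\Omega}$. Clearly,
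$$G_{\vph\circ F,\Omega}=G_{\vph,F(\Omega)}\circ F,\qquad F\in\Aut.$$

For $a\in(0,\infty)^n$, the {\it directional weight}
$$\kappa_a(z)=\max_ia_i\log|z_i|$$
has mass $a_1\cdots a_n$ and Lelong number $\min a_i$. It is its own Green function in $\D^n$. By \cite{K}, if $u\in PSH^-(\D^n)$ has mean value at most $-cs$ on the torus $\{a_i\log|z_i|=-s,\ 1\le i\le n\}$ for every $s>0$, then $u\le c\kappa_a$. Recall also that mean values over such tori are continuous under $L^1_{loc}$-convergence.

\subsection{Cegrell's class}

Let $\cF=\cF(\Omega)$ be Cegrell's class \cite{C2}, $M(u)=\int_\Omega(dd^cu)^n$, and let $\capa$ be the Monge--Amp\`ere capacity relative to $\Omega$ \cite{BT}. For a Borel set $E\Subset\Omega$, the regularized relative extremal function $h_E$ belongs to $\cF$, and $M(h_E)=\capa\,E$. We use the following facts; for the first three, see \cite{C1}, \cite{C2}, \cite{NP}.

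\begin{enumerate}
\item[(F1)] If $u\in\cF$ and $u\le v\in PSH^-(\Omega)$, then $v\in\cF$ and $\int(-h)(dd^cv)^n\le\int(-h)(dd^cu)^n$ for all $h\in PSH^-(\Omega)$. Integration by parts is valid in $\cF$. The set $\{u\in\cF:M(u)\le1\}$ is compact.

\item[(F2)] For $u_i\in\cF$, we have $\int dd^cu_1\wedge\dots\wedge dd^cu_n\le\prod M(u_i)^{1/n}$. If $h\in\cF$ is bounded and vanishes on $\partial\Omega$, then the form
$$(f,g)\mapsto\int(-h)\,dd^cf\wedge dd^cg\wedge dd^cu_3\wedge\dots\wedge dd^cu_n$$
is positive semidefinite on $\cF-\cF$ \cite[Lemma 5.4]{C2}.

\item[(F3)] If $u\in\cF$ is bounded and $v\in PSH^-(\Omega)$, then
$$\eps^n\capa\{u<v-\eps\}\le\int_{\{u<v\}}(dd^cu)^n.$$
In particular, if $v\le u$ almost everywhere for $(dd^cu)^n$, then $v\le u$ (the domination principle).

\item[(F4)] Let $u\in\cF(D)$. For any domain $\Omega\Supset D$, there is $\hat u\in\cF(\Omega)$ with $\hat u\le u$ on $D$ and $M(\hat u)\le M(u)$ \cite{CZ}. There is also $U\in PSH(\C^n)$ with $U\le u$ on $D$ and $U\le M(u)^{1/n}\log^+|z|+C$ on $\C^n$ \cite[Section 5]{CKZ}.
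\end{enumerate}

If $g$ is a positive multiple of an element of $\cG(\Omega)$ and has mass $\tau$, then $g\in\cF$. The measure $(dd^c\max\{g,-t\})^n$ has mass $\tau$ and is carried by $\{g\le-t\}$, and $\capa\{g<-t\}=\tau t^{-n}$.

\subsection{Two extremal properties}

\begin{lemma}\label{lem:cap}
Let $g$ and $\tau$ be as above, and let $0<s<t$. If $u\in\cF$, $u\le\max\{g,-2t\}$ and $M(u)\le\tau+\delta$, then
$$\capa\{u<-t,\ g\ge-s\}\le C(n,s,t)\,\delta.$$
In particular, if $u\in\cF$, $u\le g$ and $M(u)\le\tau$, then $u=g$.
\end{lemma}

\begin{proof}
Put $S=2t$, $h=\max\{g,-S\}$ and $v=\max\{u,-S\}\le h$. By (F1),
$$\int(S+h)(dd^cv)^n\le S(\tau+\delta)-\int(-h)(dd^ch)^n=S\delta .$$
Choose $b>1$ with $bs<t$. The set in question lies in $\{v<bh-(t-bs)\}$, and $S+h\ge S(b-1)/b$ on $\{v<bh\}$. Now apply (F3). The last assertion is the case $\delta=0$, with all rational $s<t$.
\end{proof}

The next statement is a variant of the extremal property of maximal weights from \cite[Lemma 1]{R2}, with the domination hypothesis replaced by a bound on the mass. For residual masses, compare \cite[Theorem D]{Ph}.

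\begin{lemma}\label{lem:rigid}
Let $u,w\in\cF$ have masses at most $1$, and let $u$ vanish on $\partial\Omega$. If
$$\int_{\{u\le-t\}}dd^cw\wedge(dd^cu)^{n-1}\ge1$$
for some $t>0$, then $w\le u_t:=\max\{u,-t\}$.
\end{lemma}

\begin{proof}
The form $Q(f,g)=t^{-1}\int(-u_t)\,dd^cf\wedge dd^cg\wedge(dd^cu)^{n-2}$ is positive semidefinite. We have $Q(u,u)\le1$, $Q(w,w)\le1$ and $Q(w,u)\ge1$, so $Q(w-u,w-u)=0$.

Put $v=\max\{u,w\}$. B{\l}ocki's identity \cite{Bl}, which extends to $\cF$ by decreasing limits, reads $dd^c(v-u)\wedge dd^c(v-w)=0$. Thus $v-u$ and $v-w$ are orthogonal, and their difference is a null vector. Hence both are null vectors, and $Q(v-u,u)=0$. After integration by parts, this becomes
$$\int(v-u)\,dd^cu_t\wedge(dd^cu)^{n-1}=0 .$$
The same identity for the pair $u$, $-t$ gives $dd^cu_t\wedge(dd^cu)^{n-1}=(dd^cu_t)^n$. Therefore $w\le u_t$ almost everywhere for $(dd^cu_t)^n$, and (F3) applies.
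\end{proof}

\section{Confined sequences}\label{sec:conf}

\begin{definition}
Let $\psi$ be a maximal weight. A sequence of weights $\vph_j$ is {\it confined by $\psi$ in $\Omega$} if
$$\capa\{G_{\vph_j,\Omega}<-t,\ G_{\psi,\Omega}\ge-s\}\to0\quad\mbox{for all }0<s<t .$$
We write $\vph\prec\psi$ if for every domain $\Omega$ there are $F_j\in\Aut$ such that $\vph\circ F_j$ is confined by $\psi$ in $\Omega$.
\end{definition}

Rational $s,t$ suffice here, so diagonal arguments apply. The relation $\prec$ is transitive. Indeed, let $\vph\prec\chi\prec\psi$, and fix finitely many triples $s<s'<t$. First choose $F$ that makes the capacities small for $\chi\circ F$, $\psi$ and the pairs $(s,s')$ in $\Omega$. Then choose $F'$ that does the same for $\vph\circ F'$, $\chi$ and the pairs $(s',t)$ in $F(\Omega)$, and take $F'\circ F$. It is also clear that $\kappa_a\prec\kappa_b$ if $a_i\le b_i$ for all $i$.

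\begin{proposition}\label{prop:enl}
A sequence confined by $\psi$ in $D$ is confined by $\psi$ in every domain $\Omega\Supset D$.
\end{proposition}

\begin{proof}
Let $g_j,G$ be the Green functions of $\vph_j,\psi$ in $D$, and let $g_j',G'$ be those in $\Omega$. Then $G\le G'+C_0$ on $D$. Fix $0<s<t$ and $\lambda>1$. Choose $S\ge2t$ such that $\{G'\le-S\}\subset D$ and $\lambda^2(S-C_0)\ge S$. Then choose $T$ such that $C:=(\lambda^2-\lambda)T-1\ge S$.

Consider the open sets $E_j=\{g_j<-\lambda T\}$ and, in $D$, the functions $H_j=\lambda^2T\,h_{E_j\cup\{G<-T\}}$. We have $H_j\le\lambda^2\max\{G,-T\}$. By the hypothesis,
$$M(H_j)\le\lambda^{2n}\tau_\psi+o(1).$$
Put $u_j=g_j-C$ on $E_j$, and $u_j=\max\{H_j,g_j-C\}$ on $D\setminus E_j$.

This function is plurisubharmonic. Indeed, it is upper semicontinuous, and the second formula is valid on the whole set $\{g_j>-\lambda T-1\}$. By the classical property of thin sets in the plane, this set contains arbitrarily small circles about any point of $D\setminus E_j$, in any complex line through the point. The mean value inequality holds on these circles, which suffices.

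Since $u_j=H_j$ near $\partial D$, we have $u_j\in\cF(D)$ and $M(u_j)=M(H_j)$. Moreover, $u_j\le\max\{\lambda^2G,-C\}\le-S$ on $\{G'\le-S\}$. Let $\hat u_j\in\cF(\Omega)$ be a subextension given by (F4). Then $\hat u_j\le\max\{G',-S\}$ by the domination principle, and $\hat u_j\le g_j'$ because $\hat u_j\preceq\vph_j$. Lemma~\ref{lem:cap} gives
$$\limsup_j\capa\{g_j'<-t,\ G'\ge-s\}\le C(n,s,t)(\lambda^{2n}-1)\tau_\psi .$$
It remains to let $\lambda\to1$.
\end{proof}

Dilations change $\kappa_a$ by $O(1)$. Consequently, {\sl to prove $\vph\prec\kappa_a$ it is enough to consider $\Omega=\D^n$.} In particular, $\vph\prec\kappa_a$ if there are $u_j\in PSH(\C^n)$ and $F_j\in\Aut$ such that
\begin{equation}\label{eq:unif}
u_j\preceq\vph\circ F_j,\qquad u_j\to\kappa_a\ \mbox{ locally uniformly on }\C^n\setminus\{0\},
\end{equation}
because then $G_{\vph\circ F_j,\D^n}\ge u_j-o(1)$.

The first application is Example~\ref{ex:1}. The same quadratic perturbation is the building block of the example in \cite{LX}.

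\begin{lemma}\label{lem:exch}
Let $a_k\ge2a_i$, and let $b$ be obtained from $a$ by replacing $(a_i,a_k)$ with $(2a_i,a_k/2)$. Then $\kappa_a\prec\kappa_b$.
\end{lemma}

\begin{proof}
As $\eps\to0$, the maximal weights
\begin{equation}\label{eq:ueps}
u_\eps=\max\Big\{a_i\log|\eps z_k+z_i^2|,\ \frac{a_k}2\log|z_k|,\ \max_{l\ne i,k}a_l\log|z_l|\Big\}
\end{equation}
tend to $\kappa_b$ locally uniformly outside $0$. Since $a_k/2\ge a_i$, we have $u_\eps=\kappa_a\circ F_\eps+O(1)$, where $F_\eps$ replaces $(z_i,z_k)$ with $(\eps z_k+z_i^2,z_i)$.
\end{proof}

The second one is a substitute for the Weierstrass preparation theorem.

\begin{lemma}\label{lem:weier}
For every weight $\vph$ and every $p>\nu_\vph$, there is $Q$ such that $\vph\prec\kappa_{(p,Q,\dots,Q)}$.
\end{lemma}

\begin{proof}
Write $z=(z_1,z'')$. After a generic linear change, $\vph(z_1,0)$ has Lelong number $\nu_\vph$. So its Riesz measure on a small disc $\{|z_1|<2\rho\}$ has mass less than $p$. Let $P$ be the logarithmic potential of this measure. Then $h=P-\vph(\cdot,0)$ is harmonic in the disc. For small $\eta>0$, the function $S=P+\eta\log(1+|z_1|^2)$ has total mass less than $p$ as well.

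Take $c$ strictly between $\eta\log(1+\rho^2/4)$ and $\eta\log(1+\rho^2)$, and put $\tilde\vph=\vph+h(z_1)+c$. By continuity, there is $r>0$ such that for $\|z''\|:=\max_{i>1}|z_i|<3r$ we have $\tilde\vph>S$ if $|z_1|=\rho/2$, and $\tilde\vph<S$ if $|z_1|=\rho$. Let $w$ equal $\tilde\vph$ for $|z_1|\le\rho/2$, $S(z_1)$ for $|z_1|\ge\rho$, and their maximum in between. It is plurisubharmonic on $\C\times\{\|z''\|<3r\}$.

Choose $C$ such that $w>-C$ on the boundary of the polydisc $\Delta=\{|z_1|<\rho,\ \|z''\|<r\}$, and put
$$\kappa=\max\{p\log(|z_1|/\rho),\ Q\log(\|z''\|/r)\}-C .$$
Then $\kappa<w$ on $\partial\Delta$. If first $R$ and then $Q$ are taken large, $\kappa>w$ on the boundary of $\Delta'=\{|z_1|<R,\ \|z''\|<2r\}$. Gluing once more, we get an entire plurisubharmonic function equal to $\vph+O(1)$ near $0$ and to $\kappa$ outside $\Delta'$. Diagonal dilations and additive constants now yield (\ref{eq:unif}).
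\end{proof}

\section{Reduction to directional weights}\label{sec:red}

In this section, $\vph$ is a weight with $\tau_\vph=1$. Lemma~\ref{lem:weier} gives no control of $Q$. The next result shortens an axis, and it uses only the mass of $\vph$.

\begin{proposition}\label{prop:step}
Let $\vph\prec\kappa_a$, and let $N_i\ge a_n/a_i$, $i<n$, be integers. Then
$$\vph\prec\kappa_{(a_1,\dots,a_{n-1},q)},\qquad q=(N_1\cdots N_{n-1})^{1/n}.$$
\end{proposition}

\begin{proof}
We may assume $q<a_n$. Put $N_n=1$ and
$$\ell(z)=\max_iN_i^{-1}\log|z_i|,\qquad \Lambda_\zeta(z)=(\zeta^{N_1}z_1,\dots,\zeta^{N_n}z_n).$$
Let $\cV$ be the set of all limits $v\in PSH(\C^n)$ of sequences $v_j\in PSH(\C^n)$ such that $v_j\preceq\vph\circ F_j$, where $F_j\in\Aut$ and $\vph\circ F_j$ is confined by $\kappa_a$ in $\D^n$. This set is closed, and it is invariant under adding constants. By Proposition~\ref{prop:enl} applied to $\Omega=L(\D^n)$,
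\begin{equation}\label{eq:inv}
v\circ L\in\cV\quad\mbox{if }v\in\cV,\ L\in\Aut,\ L(\D^n)\Supset\D^n,\ \kappa_a\circ L=\kappa_a+O(1).
\end{equation}
We claim that $q'\log|z_n|\in\cV$ for some $q'\in[0,q]$.

Take a confined sequence $\vph\circ F_j$, with Green functions $G_j$ in $\D^n$, and let $\pi(w)=(w_1^{N_1},\dots,w_n^{N_n})$. The function $G_j\circ\pi\in\cF(\D^n)$ has mass $q^n$. Let $U_j$ be its entire subextension from (F4), and put $v_j(z)=\max_{\pi(w)=z}U_j(w)$. Then $v_j\preceq\vph\circ F_j$ and $v_j\le q\ell^++C_j$. Normalize $v_j$ by $\max_{\overline\D^n}v_j=0$. Since $\max_{\ell\le t}v_j$ is convex in $t$, we get $v_j\le q\ell^+$. Hence a subsequence converges to some $v\in\cV$ with $v\le q\ell^+$.

The convex function $m(t)=\max_{\ell\le t}v$ has a slope $q'\in[0,q]$ at $+\infty$. By (\ref{eq:inv}), a limit point $v_\infty$ of $v\circ\Lambda_R-m(\log R)$ as $R\to\infty$ belongs to $\cV$. It satisfies $v_\infty\le q'\ell$ on $\C^n$. For fixed $z$, the function $v_\infty(\Lambda_\zeta z)-q'\log|\zeta|$ is subharmonic and bounded above on $\C\setminus\{0\}$, so it is constant. Therefore
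$$v_\infty(z)=q'\log|z_n|+f\big(z_1z_n^{-N_1},\dots,z_{n-1}z_n^{-N_{n-1}}\big),\qquad f\in PSH(\C^{n-1}).$$

Choose $c$ with $f(c)>-\infty$. For $\sigma>0$, let $S_\sigma$ replace $z_i$ with $\sigma z_i+c_iz_n^{N_i}$ for every $i<n$. Since $a_iN_i\ge a_n$, we have $\kappa_a\circ S_\sigma=\kappa_a+O(1)$. So (\ref{eq:inv}) applies to $L=\Lambda_R\circ S_\sigma$ with $R$ large, and $v_\infty\circ S_\sigma=v_\infty\circ L-q'\log R\in\cV$. As $\sigma\to0$, the functions $f(c+\sigma\,\cdot)$ converge to the constant $f(c)$. Thus $v_\infty\circ S_\sigma\to q'\log|z_n|+f(c)$, which proves the claim.

Now let $v_j\to q'\log|z_n|$ be as in the definition of $\cV$, and let $G_j$ be the Green functions of the corresponding weights. After subtracting constants that tend to $0$, we have $v_j\le G_j$ in $\D^n$. Let $b=(a_1,\dots,a_{n-1},q)$ and $0<s<t$. The set $\{G_j<-t,\ \kappa_b\ge-s\}$ is covered by
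$$\{G_j<-t,\ \kappa_a\ge-s\}\quad\mbox{and}\quad K\cap\{v_j-q'\log|z_n|<s-t\},$$
where $K=\{\kappa_a\le-s\le q\log|z_n|\}$. The capacity of the first set tends to $0$. Near the compact set $K$, the functions $v_j-q'\log|z_n|$ are plurisubharmonic and tend to $0$ in $L^1$. By the Chern--Levine--Nirenberg inequality \cite{D1}, the capacity of the second set is at most a constant times their $L^1$-norm. So it tends to $0$ too.
\end{proof}

Confinement is essentially a lower bound for the Green functions. Since their mass is fixed, it implies an upper bound.

\begin{lemma}\label{lem:schwarz}
If $\vph\circ F_j$ is confined by $\kappa_b$ in $\D^n$ and its Green functions $G_j$ converge to $g$, then $g\le(b_1\cdots b_n)^{-1}\kappa_b$.
\end{lemma}

\begin{proof}
Let $0<s<t$, $g_j=\max\{G_j,-t\}$ and $k=\max\{\kappa_b/s,-1\}$. Let $\theta_j$ be the relative extremal function of $\{G_j\le-t,\ \kappa_b\ge-s\}$, so that $M(\theta_j)\to0$. The domination principle gives $t(k+\theta_j)\le g_j$. By (F1) and (F2),
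$$t=\int(-g_j)(dd^cg_j)^n\le t^n\int(-g_j)(dd^c(k+\theta_j))^n\le t^n\int(-G_j)(dd^ck)^n+o(1).$$
Here $(dd^ck)^n$ is $b_1\cdots b_ns^{-n}$ times the Haar measure of the torus $\{b_i\log|z_i|=-s\}$. Let $j\to\infty$ and then $t\to s$. The mean value of $g$ on this torus is then at most $-s/(b_1\cdots b_n)$, and the assertion follows.
\end{proof}

Let $\Orb(\vph,\Omega)$ denote the closure of $\{G_{\vph\circ F,\Omega}:F\in\Aut\}$ in $L^1_{loc}(\Omega)$. It is a compact subset of $\{u\in\cF:M(u)\le1\}$.

\begin{theorem}\label{th:red}
Let $\tau_\vph=1$, $a_1\cdots a_n=1$, and $a_i>16\,\nu_\vph^{1/(n-1)^2}$ for all $i<n$. Put $\alpha=\max_{i<n}a_i$. Then for every domain $\Omega$ and every $F\in\Aut$, there is $g\in\Orb(\vph,\Omega)$ such that
$$g\le(1+n\alpha/a_n)^{-1}G_{\kappa_a\circ F,\Omega}.$$
\end{theorem}

\begin{proof}
Call $b$ {\it admissible} if $\vph\prec\kappa_b$. This property is preserved when the entries are permuted or increased. Choose $p>\nu_\vph$ with $16p^{1/(n-1)^2}<a_i$ for $i<n$. By Lemma~\ref{lem:weier}, there is an admissible $b$ with $\min b_i\le p$.

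Suppose that $\prod b_i>2^n$, and let $b_n$ be the largest entry. The integers $N_i=\lceil b_n/b_i\rceil\le2b_n/b_i$, $i<n$, have product less than $b_n^n/2$. By Proposition~\ref{prop:step}, we may replace $b_n$ with $2^{-1/n}b_n$. After finitely many such steps, $\prod b_i\le2^n$.

Increase the largest entry $b_n$ until $\prod b_i=2^n$. Then $b_n\ge p^{-1/(n-1)}$, so the geometric mean of $b_1,\dots,b_{n-1}$ is at most $4p^{1/(n-1)^2}$. As long as two of these entries have ratio at least $4$, apply Lemma~\ref{lem:exch} to them. Each application keeps the product and lowers $\sum(\log b_i)^2$ by at least $2(\log2)^2$, so the process stops. At that point $b_i<a_i$ for all $i<n$.

Thus $(a_1,\dots,a_{n-1},x)$ is admissible for some $x$. Let $x_0$ be the infimum of such $x$. Apply Proposition~\ref{prop:step} with $N_i=\lceil x/a_i\rceil\le(x+\alpha)/a_i$, and let $x\to x_0$. We get $x_0^n\le a_n(x_0+\alpha)^{n-1}$, whence $x_0\le a_n+(n-1)\alpha$. So $b=(a_1,\dots,a_{n-1},a_n+n\alpha)$ is admissible. It satisfies $\prod b_i=1+n\alpha/a_n$ and $\kappa_b\le\kappa_a$ in $\D^n$.

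Lemma~\ref{lem:schwarz} now proves the theorem for $\Omega=\D^n$ and $F={\rm id}$. By dilation, it holds for $r\D^n$. Green functions decrease as the domain grows, so in any $\Omega\supset r\D^n$ we get a limit $g\le(1+n\alpha/a_n)^{-1}\kappa_a+O(1)$. This is the assertion for $F={\rm id}$. For general $F$, apply it in $F(\Omega)$.
\end{proof}

\section{Approximation by directional weights}\label{sec:appr}

Let $\cD(\Omega)$ be the set of all limits of sequences $G_{\kappa_{a^j}\circ F_j,\Omega}$, where
\begin{equation}\label{eq:ecc}
F_j\in\Aut,\qquad a^j_1\cdots a^j_n=1,\qquad \max_{i<n}a^j_i/a^j_n\to0 .
\end{equation}
It is a compact subset of $\{u\in\cF:M(u)\le1\}$. One may equally allow biholomorphic germs $F_j$ here. Indeed, up to $O(1)$ the weight $\kappa_a\circ F$ depends only on a finite jet of $F$, and every invertible jet is realized in $\Aut$ \cite{F}.

\begin{theorem}\label{th:appr}
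For every domain $\Omega$, we have $\cG(\Omega)\subset\cD(\Omega)$.
\end{theorem}

Put $m=n-1$. Let $\B$ be the unit ball of $\C^m$, and let $\beta=dd^c|x|^2/2$, so that $\int_\B\beta^m=1$. Let $d\theta$ be the normalized length on $\T=\partial\D$.

We begin with a model. A pole stretched along the curve $x_m=\zeta^K$ is felt, as $K\to\infty$, on the set $|\zeta|=1$.

\begin{lemma}\label{lem:model}
Let $A,b>0$. Let functions $v_K(\zeta,x)$, plurisubharmonic on a fixed neighbourhood of $\overline\D\times\overline\B$, converge to $v$ along a sequence $K\to\infty$. Assume that
\begin{equation}\label{eq:model}
v_K\le\max\Big\{\frac AK\log|\zeta^K-x_m|,\ b\log|x|\Big\}+O(1)
\end{equation}
for each $K$. Then
\begin{equation}\label{eq:lim}
\frac1A\int_{\T\times\B}dd^cv\wedge\beta^m+\frac mb\int_\T\Big(\int_\B(1-|x|^2)\,dd^c_xv\wedge\beta^{m-1}\Big)d\theta\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
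Let $\bar v_K(s,t)$ and $\bar v(s,t)$ be the mean values over the torus $|\zeta|=e^s$, $|x_k|=e^{t_k}$. These functions are convex, and $\bar v_K\to\bar v$ locally uniformly. For large $K$, the function
$$V_K(y,x)=\frac1K\sum_{\zeta^K=y+x_m}v_K(\zeta,x)$$
is plurisubharmonic on $\D\times\B$, and $V_K\le\max\{\frac AK\log|y|,b\log|x|\}+O(1)$. Let $\Phi_K(\sigma,t)$ be its mean value over $|y|=e^\sigma$, $|x_k|=e^{t_k}$.

By convexity, the right derivative of $\Phi_K$ in the direction $(K/A,1/b,\dots,1/b)$ is at least $1$ everywhere. Let $\partial_t^+$ denote the right derivative in the direction $(0,1,\dots,1)$. Directional derivatives of a convex function are subadditive, so
\begin{equation}\label{eq:slopes}
\frac KA\,\partial_\sigma^+\Phi_K+\frac1b\,\partial_t^+\Phi_K\ge1 .
\end{equation}

Fix $t$ and $\sigma<t_m$. The number $K\partial_\sigma^+\Phi_K(\sigma,t)$ is the Riesz mass of $v_K(\cdot,x)$ on $\{|\zeta^K-x_m|\le e^\sigma\}$, averaged over the $x$-torus. For large $K$, these sets lie in any given neighbourhood of $\T$. Therefore
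$$\limsup K\partial_\sigma^+\Phi_K(\sigma,t)\le J(t):=\partial_s^+\bar v(0,t)-\partial_s^-\bar v(0,t).$$

Next, $\Phi_K(\sigma,t)$ is the average over $x$ of $\int v_K(\cdot,x)\,dd^cp$, where
$$p(\zeta)=K^{-1}\max\{\log|\zeta^K-x_m|,\sigma\}=\log^+|\zeta|+O(1/K)$$
uniformly on $\C$. Insert a cutoff function and integrate by parts. The integral then differs from $\int_\T v_K(\cdot,x)\,d\theta$ by at most $CK^{-1}\|v_K(\cdot,x)\|_{L^1}$, the norm being taken over a disc slightly larger than $\D$. The averages of these norms over the $x$-torus are bounded. Hence $\Phi_K(\sigma,\cdot)\to\bar v(0,\cdot)$ pointwise. By convexity, $\limsup\partial_t^+\Phi_K(\sigma,t)\le\partial_t^+\bar v(0,t)$.

So (\ref{eq:slopes}) gives $J(t)/A+\partial_t^+\bar v(0,t)/b\ge1$ for all $t$. Put $t_k=\log|x_k|$ and integrate against $\beta^m$. This yields (\ref{eq:lim}), in view of Green's formula
$$\int_\B(x\cdot\nabla f)\,\beta^m=m\int_\B(1-|x|^2)\,dd^cf\wedge\beta^{m-1}.\qedhere$$
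\end{proof}

Recall that a probability measure $\mu_0$ with compact support in $B_r$ is a {\it Jensen measure} if $u(0)\le\int u\,d\mu_0$ for all $u\in PSH(B_r)$. By \cite{BS}, \cite{P1}, it is then a weak limit of measures $\gamma_*d\theta$, where $\gamma:\overline\D\to B_r$ is holomorphic and $\gamma(0)=0$. Let $\sigma_\eps$ be the normalized length on the circle $\{|z_1|=\eps,\ z''=0\}$, where $z=(z_1,z'')$.

\begin{proposition}\label{prop:transport}
Let $B_{6r}\subset\Omega$, and let $\mu_0$ be a Jensen measure in $B_r$. Let $\omega$ be a smooth strictly positive $(1,1)$-form on $\Omega$ such that $\mu:=\mu_0*\sigma_\eps\le\omega^n$ for some $\eps\in(0,r/2)$. Then there is $w\in\cD(\Omega)$ with
$$\int_{\overline B_{3r}}dd^cw\wedge\omega^{n-1}\ge1 .$$
\end{proposition}

\begin{proof}
{\it Notation.} Let $P(z)$ be the positive Hermitian matrix such that the map $x\mapsto(0,P(z)x)$ pulls the constant form $\omega(z)$ back to $\beta$. Let $m\,Lw$ be the trace, with respect to $\omega$, of the restriction of $dd^cw$ to the hyperplanes $z_1={\rm const}$. Then
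\begin{equation}\label{eq:split}
dd^cw\wedge\omega^m=dd^cw\wedge\Theta+\frac mn(Lw)\,\omega^n,
\end{equation}
where $\Theta\ge0$ is a smooth form accounting for the normal direction.

Fix $\lambda>1$. Since $\int_\B(1-|x|^2)\beta^m=1/n$, there is $k\in C_0^\infty(2\B)$, $k\ge0$, with $k>1-|x|^2$ on $\overline\B$ and $\int k\beta^m=\lambda/n$. For small $\rho>0$, put
$$L_\rho w(z)=\frac m{\rho^2}\int w(z_1,z''+\rho P(z)x)\,dd^ck\wedge\beta^{m-1}.$$
Integration by parts shows that $L_\rho w\ge0$. It also shows that $L_\rho w(z)$ is the integral, against $mk\beta^m$, of $Lw$ at the points $(z_1,z''+\rho P(z)x)$, with the coefficients of $L$ frozen at $z$. So if $\rho\to0$ and $w_\rho\to w$, then
\begin{equation}\label{eq:Lrho}
L_\rho w_\rho\to\lambda\,\frac mn\,Lw\quad\mbox{as distributions.}
\end{equation}

{\it Choice of discs.} There are closed analytic discs $\gamma^l=(\gamma^l_1,\dots,\gamma^l_n)$ in $B_{2r}$, centered at $0$, such that:
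\begin{enumerate}
\item[(a)] $\gamma^l_*d\theta\to\mu$ weakly;
\item[(b)] the measure $\nu_l=(\gamma_1^l)_*d\theta$ gives mass at most $Ct$ to every disc of radius $t$, with $C$ independent of $l$;
\item[(c)] the derivative of $\gamma_1^l$ has no zeros on $\T\cup\{0\}$, and $\gamma^l_1$ is injective on $\T$ outside a finite set.
\end{enumerate}
To get them, take discs approximating $\mu_0$ and add $\eps\zeta^N+c\zeta$ to the first component, with $N$ large and $c$ small. This gives (a). On each of $8N$ equal arcs of $\T$, the velocity of the new first component has modulus at least $\eps N/2$, and its argument varies by less than $\pi/2$. This gives (b). Finally, (c) holds for almost every $c$, by Sard's theorem applied to the divided difference of the first component on $\T^2$.

\smallskip
{\it The basic inequality.} Fix $\gamma=\gamma^l$. Approximate $P\circ\gamma$ on $\T$ by a trigonometric polynomial, multiply it by a high power $\zeta^d$, and add a small multiple of the identity. We obtain a matrix polynomial $R$ with $R(0)$ invertible and with $\zeta^{-d}R$ as close to $P\circ\gamma$ on $\T$ as we wish. Put
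$$\Psi(\zeta,x)=\gamma(\zeta)+(0,\rho R(\zeta)x).$$
By the maximum principle, $\Psi(\overline\D\times\overline\B)\subset B_{3r}$ if $\rho$ is small, independently of $l$. By (c), $\Psi$ is locally biholomorphic at $0$ and along $\T\times\overline\B$.

Take $b=\rho^2$ and $A=\rho^{-2m}$. For large $K$, in the coordinates $(\zeta^K-x_m,x_1,\dots,x_{m-1},\zeta)$, the weight in (\ref{eq:model}) equals $\kappa_a+O(1)$ with $a=(A/K,b,\dots,b,Kb)$. These vectors satisfy (\ref{eq:ecc}). Transfer the weights to $\Omega$ by the germ of $\Psi$ at $0$, and let $w\in\cD(\Omega)$ be a limit point of their Green functions. Lemma~\ref{lem:model} applies to $v=w\circ\Psi$. We estimate the two terms of (\ref{eq:lim}).

Let $Y=\gamma_1(\T)\times\C^m$. The curve $\gamma_1(\T)$ has zero area. By Fubini's theorem, the measures $\partial^2w/\partial z_i\partial\bar z_i$ with $i>1$ have no mass on $Y$. By positivity, the restriction of $dd^cw$ to $Y$ has only the $dz_1\wedge d\bar z_1$ component. Moreover, $dd^cw$ has no mass on complex hyperplanes, since a function in $\cF$ has positive Lelong number at only countably many points. So, by (c), the self-intersections of $\Psi(\T\times\B)$ are negligible. On the fibres $\{\zeta\}\times\B$, $\zeta\in\T$, we have $\rho^{2m}\beta^m\le\lambda\Psi^*\omega^m$ if $\rho$ is small and $R$ is chosen well. In view of (\ref{eq:split}), the first term is at most
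$$\lambda\int_{Y\cap B_{3r}}dd^cw\wedge\omega^m\le\lambda\int_{\overline B_{3r}}dd^cw\wedge\Theta .$$
The second term is at most $\int_\T L_\rho w(\gamma(\zeta))\,d\theta$ if $\zeta^{-d}R$ is close enough to $P\circ\gamma$, because $k>1-|x|^2$ on $\overline\B$. These requirements on $R$ do not depend on $w$. Thus for each $l$ there is $w_l\in\cD(\Omega)$ with
\begin{equation}\label{eq:basic}
\lambda\int_{\overline B_{3r}}dd^cw_l\wedge\Theta+\int L_\rho w_l\;\gamma^l_*d\theta\ge1 .
\end{equation}

{\it Passage to the limit.} Keep $\rho$ fixed, and assume $w_l\to w_\rho$ as $l\to\infty$. The second integral in (\ref{eq:basic}) has the form $\int w_l\,d\xi_l$. The signed measures $\xi_l$ converge weakly by (a). They satisfy $|\xi_l|\le C\,\nu_l\otimes\chi(z'')dV$, where $\chi$ is a fixed cutoff function supported in $\{|z''|<4r\}$.

Let $w^\delta\ge w$ be the convolution of $w\in\cD(\Omega)$ with a product of radial mollifiers of radius $\delta$ in $z_1$ and in $z''$. Then
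\begin{equation}\label{eq:moll}
\int(w^\delta-w)\,d|\xi_l|\le C\int(w^\delta-w)\,\chi\,d\nu_l\,dV\le C'\delta
\end{equation}
uniformly in $l$ and $w$. Indeed, the subharmonic functions $\int w(z_1,z'')\chi\,dV$ have uniformly bounded Riesz masses, and $\int\log^+(\delta/|z_1-c|)\,d\nu_l\le C\delta$ for all $c$, by (b). This bounds the effect of smoothing in $z_1$. The smoothing in $z''$ can be moved onto $\chi$, which it changes by $O(\delta)$. This suffices, because the potentials of $\nu_l$ are uniformly bounded on compact sets.

By (\ref{eq:moll}), we may pass to the limit in (\ref{eq:basic}):
$$\lambda\int_{\overline B_{3r}}dd^cw_\rho\wedge\Theta+\int L_\rho w_\rho\,d\mu\ge1 .$$
Here $\mu$ may be replaced by $\chi_1\omega^n$, where $\chi_1\in C_0^\infty(B_{3r})$, $0\le\chi_1\le1$, and $\chi_1=1$ on $B_{2r}$. Let $\rho\to0$. By (\ref{eq:Lrho}) and (\ref{eq:split}), a limit point $w\in\cD(\Omega)$ satisfies $\lambda\int_{\overline B_{3r}}dd^cw\wedge\omega^m\ge1$. Finally, let $\lambda\to1$ and use the compactness of $\cD(\Omega)$ once more.
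\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:appr}]
Let $g\in\cG(\Omega)$, and assume first that $\Omega$ is a ball centered at $0$. Fix a small $r$, and choose $T$ with $\{g\le-T\}\Subset B_r$. Put $u_0=\max\{g,-T\}$ and $\mu=(dd^cu_0)^n$. Then $\mu-\delta_0=dd^cS$, where
$$S=(u_0-g)\sum_{i=0}^{n-1}(dd^cu_0)^i\wedge(dd^cg)^{n-1-i}$$
is a positive current with compact support in $B_r$. So, for small $\eps$, the convolution of $\mu$ with a radial mollifier $\varrho_\eps$ is a Jensen measure in $B_r$. Put $\mu_\eps=\mu*\varrho_\eps*\sigma_\eps$.

For $\eta>0$, the equation $(dd^cu)^n=\mu_\eps+\eta\,dV$ has a smooth strictly plurisubharmonic solution vanishing on $\partial\Omega$ \cite{CKNS}. By the comparison principle, these solutions converge uniformly, as $\eta\to0$, to the solution $u_\eps$ of $(dd^cu_\eps)^n=\mu_\eps$. Apply Proposition~\ref{prop:transport} with $\omega=dd^cu$, and let $\eta\to0$. The mixed measures converge weakly because the convergence of the solutions is uniform. We get $w_\eps\in\cD(\Omega)$ with $\int_{\overline B_{3r}}dd^cw_\eps\wedge(dd^cu_\eps)^{n-1}\ge1$. By Lemma~\ref{lem:rigid},
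\begin{equation}\label{eq:weps}
w_\eps\le\max\Big\{u_\eps,\ \max_{\overline B_{3r}}u_\eps\Big\}.
\end{equation}

We claim that $u_\eps\to u_0$ as $\eps\to0$. By Dirichlet's principle \cite{ACC}, $u_0$ is the unique minimizer of
$$J_\mu(v)=\frac1{n+1}\int(-v)(dd^cv)^n+\int v\,d\mu$$
on the finite energy class, and $u_\eps$ minimizes $J_{\mu_\eps}$. As $\mu$ has a bounded potential, $J_\mu$ is coercive and is lower semicontinuous on sets of bounded energy, which are compact; see \cite{ACC}, \cite{C1}. So every minimizing sequence converges to $u_0$. The mean value inequality gives
$$J_\mu(u_\eps)\le J_{\mu_\eps}(u_\eps)\le J_{\mu_\eps}(u_0)\to J_\mu(u_0),$$
which proves the claim.

By (\ref{eq:weps}) and Hartogs' lemma, $\cD(\Omega)$ contains a function not exceeding $\max\{g,\max_{\overline B_{3r}}g\}$. Letting $r\to0$, we find $w\in\cD(\Omega)$ with $w\le g$. Then $w=g$ by Lemma~\ref{lem:cap}.

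For a general $\Omega$, take a ball $B\subset\Omega$ centered at $0$ and the function $g_B\in\cG(B)$ with $g_B=g+O(1)$. Choose directional weights as in (\ref{eq:ecc}) whose Green functions in $B$ tend to $g_B$. Any limit point $w$ of their Green functions in $\Omega$ satisfies $w\le g_B$ on $B$. Hence $w\le g$, and again $w=g$.
\end{proof}

\section{Density of orbits}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\Omega\ni0$ be a bounded hyperconvex domain in $\C^n$, $n\ge2$.
\begin{enumerate}
\item[(i)] For a weight $\vph$ with $\tau_\vph=1$, the set $\{G_{\vph\circ F,\Omega}:F\in\Aut\}$ is $L^1_{loc}$-dense in $\cG(\Omega)$ if and only if $\nu_\vph=0$.
\item[(ii)] More generally, let $\vph_k$ be weights with $\tau_{\vph_k}=1$ and $\nu_{\vph_k}\to0$. Then for every $g\in\cG(\Omega)$ there are $F_k\in\Aut$ such that $G_{\vph_k\circ F_k,\Omega}\to g$.
\end{enumerate}
\end{theorem}

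\begin{proof}
We start with (ii). By Theorem~\ref{th:appr}, $g$ is the limit of functions $G_j=G_{\kappa_{a^j}\circ F_j,\Omega}$ satisfying (\ref{eq:ecc}). Let $j(k)\to\infty$ so slowly that Theorem~\ref{th:red} applies to $\vph_k$ and $a^{j(k)}$ for all large $k$. We get $g_k\in\Orb(\vph_k,\Omega)$ with $g_k\le c_kG_{j(k)}$, where $c_k\to1$. Every limit point of $g_k$ is at most $g$ and has mass at most $1$, so it equals $g$ by Lemma~\ref{lem:cap}. Thus $g_k\to g$, and (ii) follows from the definition of $\Orb$.

Taking $\vph_k=\vph$ gives the sufficiency in (i). Conversely, by the upper semicontinuity of Lelong numbers, every element of $\Orb(\vph,\Omega)$ has Lelong number at least $\nu_\vph$. The directional weights give elements of $\cG(\Omega)$ with arbitrarily small Lelong numbers. So density forces $\nu_\vph=0$.
\end{proof}

The following is an immediate consequence of (i).

\begin{corollary}
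Let $I$ be an upper semicontinuous function on $\cG(\Omega)$ such that $I(G_{\vph\circ F,\Omega})=I(G_{\vph,\Omega})$ for all weights $\vph$ of unit mass and all $F\in\Aut$. Then $I(G_{\vph,\Omega})=\min I$ whenever $\nu_\vph=0$.
\end{corollary}

Part (ii) brings us back to ideals.

\begin{corollary}\label{cor:nag}
For every $\eps>0$ there is $\delta=\delta(n,\eps)>0$ with the following property. Let an ideal $\cI$ of finite positive codimension satisfy $({\rm ord}\,\cI)^n\le\delta\,e(\cI)$. Then there is $F\in\Aut$ such that, for all $k\ge1$, every nonzero polynomial $P$ in the integral closure of $(F^*\cI)^k$ satisfies
$$\deg P\ge(1-\eps)\,k\,e(\cI)^{1/n}.$$
\end{corollary}

\begin{proof}
Let $f$ be a system of generators of $\cI$. The weight $\vph=e(\cI)^{-1/n}\log|f|$ has unit mass, and $\nu_\vph\le\delta^{1/n}$. Apply Theorem~\ref{th:main}(ii) to $g=\log|z|$ in $B_1$. By Hartogs' lemma, if $\delta$ is small, there is $F$ with $G_{\vph\circ F,B_1}\le-(1-\eps)$ on $\{|z|=1/e\}$. Normalize $P$ by $\max_{\overline B_1}|P|=1$. Then $\log|P|\le k\,e(\cI)^{1/n}G_{\vph\circ F,B_1}$, whereas $\max_{|z|=1/e}\log|P|\ge-\deg P$.
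\end{proof}

Counting constants shows that $1-\eps$ cannot be replaced by a number greater than $1$.

\section{Flat weights}\label{sec:flat}

A maximal weight $\vph$ of unit mass is flat if $u\le\nu(u,\vph)\,\vph+O(1)$ for every plurisubharmonic germ $u$. The construction below is a variant of that in \cite{LX}. The additional point is that the limit stays close to a directional weight over long ranges of levels, and this is enough for flatness.

\begin{theorem}\label{th:flat}
For every $n\ge2$, there is a flat maximal weight $\vph$ with $\tau_\vph=1$ and $\nu_\vph=0$.
\end{theorem}

\begin{proof}
All Green functions are taken in $B_1$. Let $\cal K$ be the set of weights $\kappa_a\circ F$ with $a_1\cdots a_n=1$ and $F\in\Aut$. By (\ref{eq:ueps}), each $\chi\in\cal K$ is a locally uniform limit, outside $0$, of maximal weights $u_j$ that equal, up to $O(1)$, elements of $\cal K$ with Lelong number $\nu_\chi/2$.

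Their Green functions converge to $G_\chi$ uniformly outside every neighbourhood of $0$. Indeed, $|G_{u_j}-u_j|\le C$ on a fixed ball, with $C$ independent of $j$. The upper bound follows from maximality, and the lower one from gluing $u_j$ to a multiple of $\log|z|$ in a fixed shell. So, given $\eta>0$, we have $|G_{u_j}-G_\chi|\le\eta|G_\chi|$ on a small sphere for all large $j$. By maximality, the same holds outside this sphere.

We can therefore choose, by induction on $k\ge3$, weights $\chi_k=\kappa_{a^k}\circ F_k\in\cal K$ with $\nu_{\chi_k}\le2^{-k}$, and numbers $T_k$ and $r_k\downarrow0$. Write $g_k=G_{\chi_k}$ and $P_k(t)=\{\chi_k<-t\}$. The choices are made in the following order:
\begin{enumerate}
\item[(a)] $T_k\ge k^2\max_ia_i^k$ is so large that $P_k(T_k/k)\Subset B_{1/k}$ and $|g_k-\chi_k|\le T_k/k^2-1$ on $B_{1/k}$;
\item[(b)] $r_k$ is so small that $\overline B_{r_k}\subset P_k(2T_k)$ and $\max_{|z|=r_k}g_k\ge2^{1-k}\log r_k$;
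\item[(c)] $\chi_{k+1}$ satisfies $|g_{k+1}-g_k|\le2^{-k}$ outside $B_{r_k}$.
\end{enumerate}
The functions $g_k$ converge locally uniformly outside $0$ to a maximal weight $\vph\in\cG(B_1)$, and $|\vph-g_k|\le1$ outside $B_{r_k}$. By (b), $\nu_\vph=0$.

Let $u$ be plurisubharmonic and negative near $\{\vph\le-t_0\}$, and put $\nu=\nu(u,\vph)$. Take $k$ large, drop it from the notation, and put $\eps=1/k$. Then $|\vph-\chi|\le\eps^2T$ on $\{-2T\le\chi\le-\eps T\}$. So the function $(1-\eps)\vph-\frac32\eps T$ is greater than $\chi$ on $\partial P(2T)$ and less than $\chi$ on $\partial P(T)$. Gluing the two functions and applying Stokes' theorem, we obtain
$$(1-\eps)^{n-1}\nu\le\int_{P(T)}dd^cu\wedge(dd^c\chi)^{n-1}.$$
Apply the Lelong--Jensen formula \cite{D1} between the levels $-T$ and $-\eps T$. It shows that the mean value of $u$ on the distinguished boundary of the polydisc $P(T)$ is at most $-(1-\eps)^nT\nu$.

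By (a), the radii of $P((1+\eps)T)$ are at most $e^{-k}$ times those of $P(T)$. Harnack's inequality then gives $u\le-(1-o(1))T\nu$ on $P((1+\eps)T)$. Since $\vph$ is maximal, this polydisc contains $\{\vph\le-t_k\}$, where $t_k=(1+2\eps)T$. Using the maximality again, we get
$$u\le(1-o(1))\,\nu\,(\vph+t_0)\quad\mbox{on }\{-t_k\le\vph\le-t_0\}.$$
As $k\to\infty$, this becomes $u\le\nu(\vph+t_0)$.
\end{proof}

Tame weights are asymptotically analytic \cite{R2}, and the latter have positive Lelong numbers. Also, a bound $\vph\ge L\log|z|+O(1)$ implies $\tau_\vph\le L^{n-1}\nu_\vph$ by Demailly's comparison theorem. Since flatness does not depend on the coordinates, Theorems~\ref{th:main} and \ref{th:flat} give the following.

\begin{corollary}
There are flat weights that are neither tame nor asymptotically analytic and have infinite {\L}ojasiewicz exponent. The Green functions of such weights of unit mass are dense in $\cG(\Omega)$.
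\end{corollary}

\section{Open questions}

{\bf 1.} The limit $g$ in Theorem~\ref{th:main} need not be continuous, but the continuity of $\vph$ was used in Lemma~\ref{lem:weier}. {\sl Does the theorem hold for all $\vph$ that are locally bounded outside $0$, or for all germs in the Cegrell class?}

\medskip
{\bf 2.} {\sl If $g$ is continuous, can the convergence in Theorems~\ref{th:appr} and \ref{th:main} be made locally uniform outside $0$?}

\medskip
{\bf 3.} {\sl Is every flat weight with finite {\L}ojasiewicz exponent asymptotically analytic?}

\end{document}
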